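\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ol}{\overline}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\Gr}{\mathscr K}
\newcommand{\Cl}{\mathcal C\ell}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\smd}{smod}
\DeclareMathOperator{\gmd}{grmod}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\setcounter{tocdepth}{1}

\title[Goldie ranks of enveloping superalgebras]{On the Goldie rank and the Grothendieck group of an enveloping superalgebra}
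\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a finite-dimensional Lie superalgebra over a field of characteristic different from $2$. We show that the $K$-theory of finitely generated $U(\fg)$-modules is determined by the cone of odd elements $x$ with $[x,x]=0$. We deduce a formula for the Goldie rank of every prime enveloping algebra $U(\fg)$, and a necessary and sufficient condition, valid over any such field, for $U(\fg)$ to be a domain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Enveloping superalgebras and their quotient rings}
Let $\fg=\fg_{\ol 0}\oplus\fg_{\ol 1}$ be a finite-dimensional Lie superalgebra over a field $k$ of characteristic different from $2$. If $\fg_{\ol 1}=0$, then $U(\fg)$ is a Noetherian domain, and its finitely generated modules have the $K$-theory of $k$ by a theorem of Quillen \cite[\S6]{Q}. Both statements fail for superalgebras.

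The algebra $U(\fg)$ still has an Artinian ring of quotients \cite{Beh}. Let $\FF$ be the field of fractions of $S(\fg_{\ol 0})$. Then $x\mapsto\frac12[x,x]$ is a quadratic form on $\fg_{\ol 1}\otimes\FF$, and we denote its Clifford algebra by $\Cl(\fg)$. Bell \cite{Bel} proved that $U(\fg)$ is prime if this form is nondegenerate, and that the form is nondegenerate for all complex classical simple Lie superalgebras except the periplectic ones. When $U(\fg)$ is prime, its ring of quotients is a matrix ring over a division ring, and the size of the matrices is the \emph{Goldie rank} of $U(\fg)$. This leads to two problems:
\begin{enumerate}
\item find the Goldie rank of $U(\fg)$;
\item decide when $U(\fg)$ has no zero divisors.
\end{enumerate}

For classical simple superalgebras of type I, other than the periplectic ones, the first problem was solved by Musson \cite{Mu}, who showed that the quotient ring is a matrix ring over the division ring of $U(\fg_{\ol 0})$. For algebraically closed $k$, the second problem was solved by Aubry and Lemaire \cite{AL}: $U(\fg)$ is a domain if and only if $[x,x]\neq0$ for all nonzero $x\in\fg_{\ol 1}$. Over other fields this condition is not sufficient, and the same condition over $\ol k$ is not necessary (see Section \ref{ex-real}). As far as we know, no general answer to either problem has been published. We solve both for all $\fg$ and all $k$.

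\subsection{The self-commuting cone and the number $\delta(\fg)$}\label{sec-delta}
The analogue of the first problem for prime group algebras of polycyclic-by-finite groups is the Goldie rank conjecture of Farkas and Rosset, proved by Moody \cite{Mo}: the Goldie rank is the least common multiple of the orders of the finite subgroups. Moody's proof finds generators for the Grothendieck group of finitely generated modules, and we follow the same plan. In $U(\fg)$ the role of finite subgroups is played by the exterior algebras $\Lambda(\fa)$, where $\fa\subseteq\fg_{\ol 1}$ and $[\fa,\fa]=0$. These turn out not to be enough, even for simple $\fg$. One needs all subvarieties of the \emph{self-commuting cone}
\[
X=\{x\in\fg_{\ol 1}\mid [x,x]=0\}
\]
of Duflo and Serganova \cite{DS}, and not only its linear subspaces.

We view $X$ as a scheme, with coordinate ring $k[X]=S(\fg_{\ol 1}^*)/(\chi([x,x]):\chi\in\fg_{\ol 0}^*)$. By a \emph{subcone} $Y\subseteq X$ we mean the closed subscheme defined by a homogeneous prime ideal. Its Hilbert series $H_Y(t)=\sum_j\dim k[Y]_j\,t^j$ is a rational function, and $H_Y(-1)\in 2^{-\dim Y}\ZZ$. We set
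\[
\delta(\fg):=\text{the largest denominator of the numbers }H_Y(-1),
\]
where $Y$ runs over all subcones of $X$. This is a power of $2$.

\subsection{Results}

\subsubsection{Goldie rank and zero divisors}

\begin{theorem}\label{thm-intro-goldie}
If $U(\fg)$ is prime, then its Goldie rank equals $\delta(\fg)$. This number is also the length of $\Cl(\fg)$ as a module over itself.
\end{theorem}

In particular, the Goldie rank depends neither on the Lie algebra structure of $\fg_{\ol 0}$ nor on its action on $\fg_{\ol 1}$.

\begin{theorem}\label{thm-intro-domain}
The following conditions are equivalent:
\begin{enumerate}
\item $U(\fg)$ is a domain;
\item $\Cl(\fg)$ is a division algebra;
\item $H_Y(-1)$ is an integer for every subcone $Y\subseteq X$.
\end{enumerate}
\end{theorem}

Both theorems are deduced from Theorem \ref{thm-ranks}, which describes the possible ranks of $U(\fg)$-modules over $U(\fg_{\ol 0})$ and needs no primeness assumption.

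\subsubsection{Grothendieck groups and higher $K$-groups}\label{sec-intro-K}
For a Noetherian ring $A$, with a grading where one is needed, we write $\md A$, $\smd A$ and $\gmd A$ for the categories of finitely generated left modules which are, respectively, ungraded, $\ZZ_2$-graded and $\ZZ$-graded. Morphisms preserve the grading. We give $k[X]$ the $\ZZ_2$-grading by parity of the degree. Set $\Gr(U(\fg)):=K_0(\smd U(\fg))$, and let $\Pi$ be the parity shift. Following \cite{GSS}, we denote by $\Gr_{\pm}(U(\fg))$ the quotient by the relations $[\Pi M]=\pm[M]$, and call $\Gr_-$ the reduced Grothendieck group.

\begin{theorem}\label{thm-intro-K}
Let $\gr U(\fg)$ be taken with respect to the filtration in which $\fg_{\ol 1}$ has degree $1$ and $\fg_{\ol 0}$ has degree $2$. For all $i\geq0$ one has
\[
K_i(\smd U(\fg))\cong K_i(\smd k[X]),\qquad K_i(\md U(\fg))\cong K_i(\md \gr U(\fg)).
\]
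Moreover, $\Gr_-(U(\fg))\cong K_0(\md k[X])$.
\end{theorem}

A more precise statement is Theorem \ref{thm-K}. For $\fg_{\ol 1}=0$ we recover Quillen's result. His theorem on filtered rings requires $k$ to have finite Tor-dimension over $\gr U(\fg)$, and so it does not apply once $\dim X>0$.

\subsubsection{Relation to Koszul duality}
When $\fg_{\ol 0}$ is central, $U(\fg)$ is a graded Clifford algebra, and the link between its modules and sheaves on $X$ is a known form of the Bernstein--Gelfand--Gelfand correspondence \cite{BGG}. For complete intersections it is due to Buchweitz \cite[Appendix]{BEH} and Kapranov \cite{Ka}; see also \cite{Ku}. A version for arbitrary systems of quadrics appears in \cite{EHS}. Section \ref{sec-linear} adapts this correspondence, using a $t$-structure of linear complexes as in \cite{BGS}.

What is new is the passage to arbitrary $\fg$. The Rees algebra of $U(\fg)$ and the algebra $\gr U(\fg)$ have different module categories, but they have the same linear complexes. Indeed, a linear complex only involves products of two odd elements. We show that the linear complexes determine the $K$-theory of both algebras. Theorems \ref{thm-intro-goldie} and \ref{thm-intro-domain} use only $K_0$, for which all our arguments are elementary.

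\subsection{List of notation}
\begin{itemize}
\item $X$, $H_Y$, $\delta(\fg)$: see Sec.~\ref{sec-delta}.
\item $\md$, $\smd$, $\gmd$, $\Gr$, $\Gr_\pm$: see Sec.~\ref{sec-intro-K}.
\item $U$, $U_0$, $S$, $m$, $n$, $t$, $H_M$: see Sec.~\ref{sec-prelim}.
\item $C$, $\fh$: see Sec.~\ref{sec-filtration}.
\item $\rk$, $D$, $Q$: see Sec.~\ref{sec-rank}.
\item $B_A$: see Sec.~\ref{sec-cliff-type}.
\item $\cD(A)$, $L_A(N)$: see Sec.~\ref{sec-complexes}.
\item $R$, $R'$, $C'$: see Sec.~\ref{sec-rees}.
\item $\Phi$: see Sec.~\ref{sec-Phi}.
\end{itemize}

\section{Preliminaries: the Clifford filtration and ranks}\label{sec-prelim}

In characteristic $3$ the identity $[x,[x,x]]=0$ for odd $x$ is part of the definition of a Lie superalgebra, so that the PBW theorem holds. We set
\[
U=U(\fg),\quad U_0=U(\fg_{\ol 0}),\quad S=S(\fg_{\ol 0}),\quad m=\dim\fg_{\ol 0},\quad n=\dim\fg_{\ol 1}.
\]
The words prime, simple and domain refer to the underlying ungraded rings. For a graded module $M$ we write $H_M(t)=\sum_j\dim M_j\,t^j$. The letter $t$ also denotes the grading shift, $(tM)_j=M_{j-1}$.

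\subsection{The Clifford filtration}\label{sec-filtration}
Let $U_{\leq j}$ be the span of all products of $a$ even and $b$ odd elements of $\fg$ with $2a+b\leq j$. This is the filtration used in \cite{Beh,Bel}. By the PBW theorem, $C:=\gr U$ is the Clifford algebra over $S$ of the quadratic form $\frac12[x,x]$ on $\fg_{\ol 1}\otimes S$. It is graded with $\fg_{\ol 1}$ in degree $1$ and $\fg_{\ol 0}$ in degree $2$, it is free of rank $2^n$ over its central subalgebra $S$, and $C\otimes_S\FF=\Cl(\fg)$.

Note that $C=U(\fh)$, where $\fh$ has the same underlying space and the same bracket of odd elements as $\fg$, while $\fh_{\ol 0}$ is central. Such superalgebras are called quasitoral in \cite{GSS}. The superalgebras $\fg$ and $\fh$ have the same cone $X$.

\begin{lemma}\label{lem-one-simple}
The algebra $\Cl(\fg)$ has exactly one simple module up to isomorphism.
\end{lemma}

\begin{proof}
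Let $r$ be the rank of the quadratic form over $\FF$. The kernel of the form generates a nilpotent ideal, and the quotient by this ideal is the Clifford algebra of a nondegenerate form of dimension $r$. By \cite[Ch.~V, \S2]{La}, this quotient is simple if $r$ is even, or if $r$ is odd and the signed determinant is not a square. Up to a constant and a square, the determinant is a nonzero principal $r\times r$ minor of the Gram matrix in a basis of $\fg_{\ol 1}$. This minor is a homogeneous polynomial of degree $r$, so for odd $r$ no nonzero constant multiple of it is a square in $\FF$.
\end{proof}

If $r=n$, the proof shows that $\Cl(\fg)$ is simple. Then $C$ is prime, and hence so is $U$. This is Bell's criterion.

\subsection{Ranks and the quotient ring}\label{sec-rank}
The ring $U_0$ is a Noetherian domain; let $D$ be its division ring of fractions. For $M\in\md U$ and $E\in\md C$ we set
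\[
\rk M:=\dim_D(D\otimes_{U_0}M),\qquad \rk E:=\dim_{\FF}(\FF\otimes_SE).
\]
Both ranks are additive in exact sequences. If $E$ is graded, a finite graded free resolution over $S$ gives
\begin{equation}\label{eq-rank-hilbert}
\rk E=\lim_{t\to1}(1-t^2)^mH_E(t).
\end{equation}

The next two lemmas are standard; the second goes back to \cite{Beh}. A filtration of $M\in\md U$ is called good if it is exhaustive, bounded below and compatible with the filtration of $U$, and $\gr M$ is finitely generated. Every $M\in\md U$ has a good filtration.

\begin{lemma}\label{lem-rank-gr}
For any good filtration on $M\in\md U$ one has $\rk M=\rk\gr M$.
\end{lemma}

\begin{proof}
Let $\rho=\rk\gr M$, and choose $v_1,\dots,v_\rho\in M$ whose symbols are linearly independent over $S$. They form a basis of a free $U_0$-submodule $M'$, and $\gr(M/M')$ is a finitely generated torsion $S$-module. Hence $\dim(M/M')_{\leq j}=o(j^m)$. Therefore $M/M'$ contains no copy of $U_0$, and $D\otimes_{U_0}(M/M')=0$.
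\end{proof}

\begin{lemma}\label{lem-Q}
The set $\Sigma=U_0\setminus\{0\}$ is a left Ore set of non-zero-divisors in $U$. The ring $Q=\Sigma^{-1}U$ has dimension $2^n$ as a left vector space over $D$, and it is the classical ring of quotients of $U$. The $D$-dimensions of finitely generated $Q$-modules are exactly the ranks of finitely generated $U$-modules.
\end{lemma}

\begin{proof}
Since $U$ is free of rank $2^n$ over $U_0$ on either side, the elements of $\Sigma$ are non-zero-divisors. If $u\in U$ is any non-zero-divisor, then $\rk U/Uu=0$. So for each $a\in U$ there is $s\in\Sigma$ with $sa\in Uu$. Taking $u\in\Sigma$ gives the Ore condition. One has $\Sigma^{-1}M=D\otimes_{U_0}M$ for every $U$-module $M$, so $Q$ has dimension $2^n$ and is left Artinian. Taking $a=1$ shows that $u$ is left invertible in $Q$, hence invertible. Finally, every finitely generated $Q$-module has the form $\Sigma^{-1}M$ with $M\in\md U$.
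\end{proof}

\subsection{Facts from $K$-theory}\label{sec-facts}
We write $K$ for the connective $K$-theory spectrum of an abelian category or of a stable $\infty$-category. It does not change on passing to the opposite category. We use the following results.
\begin{itemize}
\item \emph{Additivity} \cite{Q,W}. A cofibre sequence $T'\to T\to T''$ of exact functors gives $T\simeq T'+T''$ on $K$-theory. In particular the homological shift $[1]$ acts as $-1$.
\item \emph{D\'evissage} \cite[\S5]{Q}. If $I$ is a nilpotent ideal of a Noetherian ring $A$, then $K(\md A/I)\to K(\md A)$ is an equivalence. The same holds for graded modules.
\item \emph{Localization} \cite[\S5]{Q}. A Serre subcategory $\mathcal B$ of an abelian category $\mathcal A$ gives a cofibre sequence $K(\mathcal B)\to K(\mathcal A)\to K(\mathcal A/\mathcal B)$.
\item \emph{The theorem of the heart} \cite{Ba}. If a stable $\infty$-category $\cD$ has a bounded $t$-structure with heart $\mathcal A$, then $K(\mathcal A)\to K(\cD)$ is an equivalence.
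\item \emph{Graded homotopy invariance} \cite{T}. If $B$ is a finitely generated commutative graded $k$-algebra and $u$ is a homogeneous variable, then extension of scalars $K(\gmd B)\to K(\gmd B[u])$ is an equivalence.
\end{itemize}

\section{Linear complexes over algebras of Clifford type}\label{sec-linear}

\subsection{Algebras of Clifford type}\label{sec-cliff-type}
Let $A=\bigoplus_{j\geq0}A_j$ be a graded algebra with $A_0=k$ and with $V:=A_1$ finite-dimensional. We say that $A$ is \emph{of Clifford type} if there exist $z_1,\dots,z_l\in A_2$ such that
\begin{enumerate}
\item each $z_i$ is a central non-zero-divisor in $A/(z_1,\dots,z_{i-1})$;
\item $A/(z_1,\dots,z_l)$ is the exterior algebra $\Lambda:=\Lambda(V)$.
\end{enumerate}
Such an algebra is Noetherian by \cite[Lemma 8.2]{ATV}: an $\mathbb N$-graded algebra is Noetherian if its quotient by a normal homogeneous element of positive degree is Noetherian.

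Fix a basis $\{y_a\}$ of $V$, with dual basis $\{\eta_a\}$, and set $P=S(V^*)$. Let $B_A$ be the quotient of $P$ by the quadrics
\begin{equation}\label{eq-quadrics}
\sum_{a,b}\chi(y_ay_b)\,\eta_a\eta_b,\qquad \chi\in A_2^*.
\end{equation}
Thus $B_A$ is the coordinate ring of the scheme $\{v\in V\mid v^2=0\}$.

\subsubsection{Example} The algebra $C$ is of Clifford type, the $z_i$ being a basis of $\fg_{\ol 0}$. One has $B_C=k[X]$.

\subsection{Linear complexes}\label{sec-complexes}
For the rest of this section $A$ is of Clifford type. By a \emph{free complex} we mean a complex
\[
F:\quad\cdots\to F_{i}\xrightarrow{\ \partial\ }F_{i-1}\to\cdots
\]
of finitely generated graded free $A$-modules with $F_i=0$ for $i\ll0$. It is \emph{minimal} if $\partial F\subseteq A_{>0}F$, and \emph{linear} if each $F_i$ is generated in degree $i$. Let $\cD(A)$ be the bounded derived category of $\gmd A$, viewed as a stable $\infty$-category. Every object is represented by a minimal free complex with bounded homology, which is unique up to isomorphism. Morphisms between such complexes in the homotopy category are homotopy classes of chain maps.

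Let $N$ be a graded $B_A$-module which is bounded below and has finite-dimensional components. We define a linear complex $L_A(N)$ by
\begin{equation}\label{eq-L}
L_A(N)_i=A\otimes N_i^*,\qquad \partial(c\otimes f)=\sum_a c\,y_a\otimes (f\circ\eta_a),
\end{equation}
where $N_i^*$ is placed in degree $i$.

\begin{lemma}\label{lem-linear}
The functor $L_A$ is an anti-equivalence between such $B_A$-modules and linear free complexes. Homotopic maps between linear complexes are equal.
\end{lemma}

\begin{proof}
Consider a sequence of free modules and maps of degree zero, with $i$-th term generated in degree $i$. It has the form \eqref{eq-L} for some vector spaces $N_i$ and linear maps $\eta_a:N_{i-1}\to N_i$. One has
\[
\partial^2(1\otimes f)=\sum_{a,b}y_ay_b\otimes (f\circ\eta_a\eta_b).
\]
The image of this expression in $\Lambda^2V\otimes N_{i-2}^*$ vanishes for all $f$ if and only if the $\eta_a$ commute. If they do, then $\partial^2=0$ means precisely that the quadrics \eqref{eq-quadrics} act by zero. A chain map $L_A(N)\to L_A(N')$ is dual to a collection of maps $N'_i\to N_i$ commuting with the $\eta_a$. A homotopy is zero, because $L_A(N')_{i+1}$ vanishes in degree $i$.
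\end{proof}

\begin{lemma}\label{lem-bounded}
\begin{enumerate}
\item A free complex $F$ has bounded homology if and only if $\Lambda\otimes_AF$ has bounded homology.
\item If $N$ is finitely generated, then $L_A(N)$ has bounded homology.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it is enough, by induction, to compare $F$ with $F/z_1F$. Consider the exact sequence
\[
0\to t^2F\xrightarrow{\ z_1\ }F\to F/z_1F\to0.
\]
If $F$ has bounded homology, then so does $F/z_1F$. If $H_i(F/z_1F)=0$, then $z_1H_i(F)=H_i(F)$, and so $H_i(F)=0$ because its grading is bounded below.

For (2), observe that $\Lambda\otimes_AL_A(N)$ is the graded dual of the Koszul complex $\Lambda(V^*)\otimes N$. The Koszul complex computes $\Tor^P(k,N)$, which is finite-dimensional. Now apply (1).
\end{proof}

\subsection{Strands}
Let $F$ be a minimal free complex. For $s\in\ZZ$ let $F_i^{\leq s}$ be the submodule of $F_i$ generated by the elements of degree at most $i+s$. It is a direct summand of $F_i$. By minimality $F^{\leq s}$ is a subcomplex. The \emph{strand} $F^{\leq s}/F^{\leq s-1}$ is obtained from a linear complex by applying $t^s$.

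\begin{proposition}\label{prop-strands}
Let $F$ be a minimal free complex with bounded homology. Then $F$ has finitely many nonzero strands, and each of them is isomorphic to $t^sL_A(N)$ for some $N\in\gmd B_A$. In particular, every $F^{\leq s}$ has bounded homology.
\end{proposition}

\begin{proof}
The number of generators of $F_i$ of degree $j$ is the dimension of
\[
H_i(k\otimes_AF)_j=H_i\bigl(k\otimes^{\mathbf L}_\Lambda(\Lambda\otimes_AF)\bigr)_j.
\]
By Lemma \ref{lem-bounded}(1), the total homology of $\Lambda\otimes_AF$ is finite-dimensional. So this complex is built by finitely many cones from shifts of the $\Lambda$-module $k$. The exterior algebra is Koszul, that is, $\Tor_i^\Lambda(k,k)$ is concentrated in degree $i$. Hence only finitely many values of $j-i$ occur, and $F$ has finitely many nonzero strands.

We argue by induction on their number. Applying a power of $t$, we may assume that the lowest nonzero strand is $F^{\leq0}$. By Lemma \ref{lem-linear}, $F^{\leq 0}=L_A(N)$ for some $N$. Suppose that $0\neq f\in N_i^*$ vanishes on $\sum_a\eta_aN_{i-1}$. Then $1\otimes f$ is a cycle in $F$, and it is not a boundary since $F$ is minimal. As $H_i(F)=0$ for $i\gg0$, we get $N_i=\sum_a\eta_aN_{i-1}$ for $i\gg 0$. Thus $N$ is finitely generated, and $F^{\leq0}$ has bounded homology by Lemma \ref{lem-bounded}(2). Therefore $F/F^{\leq0}$ is a minimal free complex with bounded homology and with fewer nonzero strands.
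\end{proof}

\subsection{The $K$-theory of graded modules}

\begin{theorem}\label{thm-heart}
The category $\cD(A)$ has a bounded $t$-structure whose heart is identified by $L_A$ with $(\gmd B_A)^{\mathrm{op}}$. Hence $L_A$ induces an equivalence
\[
K(\gmd B_A)\simeq K(\gmd A),
\]
under which $t$ on the left corresponds to $-t$ on the right.
\end{theorem}

\begin{proof}
Let $\cD^{\leq s}$ consist of the objects whose minimal complex satisfies $F=F^{\leq s}$, and let $\cD^{\geq s}$ consist of those with $F^{\leq s-1}=0$. Since $F[1]_i=F_{i-1}$, one has $\cD^{\leq s}[1]=\cD^{\leq s-1}$ and $\cD^{\geq s}[1]=\cD^{\geq s-1}$.

Let $F\in\cD^{\leq0}$ and $F'\in\cD^{\geq1}$ be minimal. Then $F_i$ is generated in degrees at most $i$, and $F'_i$ vanishes in these degrees. So there are no nonzero chain maps $F\to F'$. For an arbitrary minimal $F\in\cD(A)$, Proposition \ref{prop-strands} shows that
\[
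F^{\leq0}\to F\to F/F^{\leq0}
\]
is a triangle in $\cD(A)$, and that $F\in\cD^{\leq s}\cap\cD^{\geq -s}$ for large $s$. Thus we have a bounded $t$-structure. Its heart consists of the linear complexes with bounded homology. By Lemmas \ref{lem-linear} and \ref{lem-bounded} and Proposition \ref{prop-strands}, $L_A$ is an anti-equivalence from $\gmd B_A$ onto the heart.

The theorem of the heart, applied to this $t$-structure and to the standard one, gives
\[
K(\gmd B_A)\simeq K(\cD(A))\simeq K(\gmd A).
\]
The last assertion follows from the natural isomorphism $L_A(tN)\cong tL_A(N)[1]$.
\end{proof}

On $K_0$ the equivalence is given by $[N]\mapsto\sum_i(-1)^i[H_i(L_A(N))]$. In each degree the complex $L_A(N)$ is finite-dimensional, so
\begin{equation}\label{eq-euler}
\sum_i(-1)^iH_{H_i(L_A(N))}(t)=H_A(t)\,H_N(-t).
\end{equation}

\section{The $K$-theory of $U(\fg)$}\label{sec-K}

\subsection{Two Rees algebras}\label{sec-rees}

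\subsubsection{Supermodules}
Let $\tau$ be a central variable of degree $1$. Write $U_{\ol j}$ for the component of $U$ of parity $j$, and set
\[
R:=\bigoplus_{j\geq0}(U_{\leq j}\cap U_{\ol j})\,\tau^j\subseteq U[\tau],\qquad \hbar:=\tau^2 .
\]
Then $\hbar$ is a central non-zero-divisor of $R$. Since $C_j$ has parity $j$, one has $R/\hbar R=C$. Hence $R$ is of Clifford type. Moreover $R_1=\fg_{\ol 1}\tau$ and $(x\tau)^2=\frac12[x,x]\tau^2$. Therefore
\begin{equation}\label{eq-same}
B_R=B_C=k[X],\qquad C\otimes_RL_R(N)=L_C(N).
\end{equation}
One has $R[\hbar^{-1}]=\bigoplus_{j\in\ZZ}U_{\ol j}\tau^j$. The functor $M\mapsto M/(\hbar-1)M$ is an equivalence from $\gmd R[\hbar^{-1}]$ to $\smd U$, and it takes $t$ to $\Pi$.

\subsubsection{Ungraded modules}
Let $U\langle\theta\rangle$ be the skew polynomial ring in a variable $\theta$ of degree $1$ which commutes with the even elements of $U$ and anticommutes with the odd ones. Set
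\[
R':=\bigoplus_{j\geq0}U_{\leq j}\,\theta^j\subseteq U\langle\theta\rangle,\qquad C':=R'/\theta R'.
\]
The element $\theta$ is a normal non-zero-divisor of $R'$, and conjugation by $\theta$ acts on $C'_j$ as $(-1)^j$. One has $R'_1=\fg_{\ol 1}\theta\oplus k\theta$ and
\begin{equation}\label{eq-square}
(x\theta+c\,\theta)^2=\bigl(c^2-\tfrac12[x,x]\bigr)\theta^2\qquad(x\in\fg_{\ol 1},\ c\in k).
\end{equation}

The element $\theta^2$ is central, and $\fg_{\ol 0}\theta^2$ is central modulo $\theta^2R'$. By the PBW theorem, $R'/\theta^2R'$ and $C'$ are free of ranks $2^{n+1}$ and $2^n$ over the polynomial algebra generated by $\fg_{\ol 0}\theta^2$. Their quotients by $\fg_{\ol 0}\theta^2$ are generated in degree $1$, so by \eqref{eq-square} they are exterior algebras. Thus $R'$ and $C'$ are of Clifford type, and
\begin{equation}\label{eq-same-prime}
\begin{gathered}
B_{R'}=k[X][\epsilon]/(\epsilon^2),\qquad B_{C'}=k[X],\\
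C'\otimes_{R'}L_{R'}(N)=L_{C'}(N|_{k[X]}),
\end{gathered}
\end{equation}
where $\epsilon$ is the coordinate dual to $\theta$. The ring $R'[\theta^{-1}]$ has a unit in degree $1$, and its degree zero part is $U$. Hence $\gmd R'[\theta^{-1}]$ is equivalent to $\md U$.

\subsection{Inverting a homogeneous element}

\begin{lemma}\label{lem-invert}
Let $A$ be a Noetherian $\mathbb N$-graded algebra, let $u$ be a normal homogeneous non-zero-divisor of degree $e>0$, and set $\ol A=A/uA$. Assume that
\begin{enumerate}
\item conjugation by $u$ acts on $\ol A$ either trivially or as $(-1)^j$ on each $\ol A_j$;
\item the functor $i^*=\ol A\otimes^{\mathbf L}_A-$ induces an equivalence $K(\gmd A)\simeq K(\gmd\ol A)$.
\end{enumerate}
Then there is a cofibre sequence
\[
K(\gmd\ol A)\xrightarrow{\ 1-t^e\ }K(\gmd\ol A)\longrightarrow K(\gmd A[u^{-1}]),
\]
in which the second map is $(i^*)^{-1}$ followed by localization.
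\end{lemma}

\begin{proof}
The modules killed by a power of $u$ form a Serre subcategory of $\gmd A$ with quotient $\gmd A[u^{-1}]$. By localization and d\'evissage, $K(\gmd A[u^{-1}])$ is the cofibre of the restriction map $i_*:K(\gmd\ol A)\to K(\gmd A)$. By (2) it is also the cofibre of $i^*i_*$.

The functor $i^*i_*$ is given by the complex of bimodules $\ol A\otimes_A^{\mathbf L}\ol A$. This complex has homology $\ol A$ in degree $0$ and $uA/u^2A$ in degree $1$. Tensoring with $uA/u^2A$ is $t^e$ composed with the twist by the automorphism in (1). On graded modules this twist is isomorphic to the identity functor. By additivity $i^*i_*\simeq1-t^e$.
\end{proof}

\subsection{The cofibre sequences}\label{sec-Phi}
For $N\in\gmd k[X]$ let $L_U(N)$ be the complex of supermodules obtained from $L_R(N)$ by setting $\hbar=1$. Its $i$-th term is $U\otimes N_i^*$, with $N_i^*$ of parity $i$, and its differential is given by \eqref{eq-L}. It has bounded homology, since setting $\hbar=1$ is an exact functor on graded modules. Put
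\[
\Phi(N):=\sum_i(-1)^i[H_i(L_U(N))]\in\Gr(U).
\]

\begin{theorem}\label{thm-K}
Set $\mathbf G=K(\gmd k[X])$. There are cofibre sequences
\[
\mathbf G\xrightarrow{\ 1-t^2\ }\mathbf G\longrightarrow K(\smd U),\qquad
\mathbf G\xrightarrow{\ 1+t\ }\mathbf G\longrightarrow K(\md U).
\]
In particular, $\Phi$ induces an isomorphism
\[
K_0(\gmd k[X])/(1-t^2)\xrightarrow{\ \sim\ }\Gr(U),
\]
under which $-t$ corresponds to $\Pi$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem-invert} to $(A,u)=(R,\hbar)$. By Theorem \ref{thm-heart} and \eqref{eq-same}, both $K(\gmd R)$ and $K(\gmd C)$ are identified with $\mathbf G$, and $i^*$ becomes the identity. The operator $t$ on either of them becomes $-t$ on $\mathbf G$. This gives the first sequence and the assertions about $\Phi$.

Next we apply the lemma to $(R',\theta)$. By Theorem \ref{thm-heart} and \eqref{eq-same-prime}, $i^*$ becomes the restriction map
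\[
K(\gmd k[X][\epsilon]/(\epsilon^2))\to\mathbf G .
\]
This map is left inverse to the d\'evissage equivalence, so it is an equivalence. The operator $1-t$ on $K(\gmd C')$ becomes $1+t$ on $\mathbf G$, and we obtain the second sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro-K}]
By graded homotopy invariance, Lemma \ref{lem-invert} applies to $A=k[X][u]$, where $u$ is a variable of degree $e$. It shows that the cofibre of $1-t^e$ on $\mathbf G$ is the $K$-theory of finitely generated $\ZZ/e$-graded $k[X]$-modules. For $e=2$ this gives the first isomorphism. For $e=1$ it gives
\[
\Gr_-(U)\cong K_0(\gmd k[X])/(1-t)\cong K_0(\md k[X]).
\]
The remaining isomorphism follows by applying Theorem \ref{thm-K} to both $\fg$ and $\fh$, since $\gr U=U(\fh)$ and the two superalgebras have the same cone.
\end{proof}

The following corollary is the counterpart of Moody's induction theorem.

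\begin{corollary}\label{cor-generators}
The group $\Gr(U)$ is generated by the classes $\Phi(k[Y])$ and their parity shifts, where $Y$ runs over the subcones of $X$.
\end{corollary}

\begin{proof}
Every $N\in\gmd k[X]$ has a finite filtration with quotients of the form $t^jk[Y]$.
\end{proof}

\subsubsection{Example}
Let $Y=\fa$ be a linear subspace of $X$. Then $L_U(k[Y])$ is induced from the Koszul resolution of $k$ over $\Lambda(\fa)$. Hence $\Phi(k[Y])$ is the class of $U\otimes_{\Lambda(\fa)}k$. For $\fa=0$ it is the class of $U$.

\section{Goldie rank and zero divisors}

\subsection{The group of ranks}

\begin{theorem}\label{thm-ranks}
For every $N\in\gmd k[X]$ one has
\[
\rk\Phi(N)=2^nH_N(-1).
\]
The greatest common divisor of the ranks of finitely generated $U$-modules is $2^n/\delta(\fg)$. The same holds for supermodules.
\end{theorem}

\begin{proof}
One has $H_C(t)=(1+t)^n/(1-t^2)^m$. By \eqref{eq-rank-hilbert} and \eqref{eq-euler}, the class of $L_C(N)$ in $K_0(\gmd C)$ has rank $2^nH_N(-1)$.

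We claim that $\rk\bigl(M/(\hbar-1)M\bigr)=\rk i^*[M]$ for every $M\in\gmd R$. Both sides are additive, so we may assume that $\hbar$ acts on $M$ either by zero or injectively. In the first case the left side is zero, and so is the right side, since $i^*[M]=(1-t^2)[M]$. In the second case the images of $M_j\oplus M_{j-1}$ form a good filtration of $M/(\hbar-1)M$ with associated graded module $M/\hbar M$, and the claim is Lemma \ref{lem-rank-gr}. Applying the claim to the homology of $L_R(N)$ and using \eqref{eq-same}, we get the formula for $\rk\Phi(N)$.

Let $\Gamma\subset\mathbb Q$ be the additive group generated by all the numbers $H_N(-1)$. Filtering $N$ as in Corollary \ref{cor-generators}, we see that $\Gamma$ is generated by the numbers $H_Y(-1)$. Their denominators are powers of $2$, and the vertex of $X$ contributes the number $1$. Hence $\Gamma=\delta(\fg)^{-1}\ZZ$.

By the formula just proved, the group generated by the ranks of supermodules contains $2^n\Gamma$. Conversely, take any $M\in\md U$ with a good filtration. By Theorem \ref{thm-heart}, the class of $\gr M$ is an integral combination of classes of complexes $L_C(N)$. So $\rk M=\rk\gr M$ lies in $2^n\Gamma$.
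\end{proof}

\begin{corollary}\label{cor-length}
If $Q$ has only one simple module up to isomorphism, then $Q$ has length $\delta(\fg)$ as a left module over itself. The length of $\Cl(\fg)$ is $\delta(\fg)$ for every $\fg$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-Q} and Theorem \ref{thm-ranks}, the simple $Q$-module has dimension $2^n/\delta(\fg)$ over $D$, while $Q$ has dimension $2^n$. The quotient ring of $U(\fh)$ is $\Cl(\fg)$, and $\delta(\fh)=\delta(\fg)$. So the second assertion follows from the first one and Lemma \ref{lem-one-simple}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm-intro-goldie}]
If $U$ is prime, then $Q$ is simple Artinian by Goldie's theorem, and the Goldie rank of $U$ is the length of $Q$. Now use Corollary \ref{cor-length}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro-domain}]
By Lemma \ref{lem-Q}, $U$ is a domain if and only if $Q$ is a division ring. If $Q$ is a division ring, then the $D$-dimension of every finitely generated $Q$-module is divisible by $2^n$. Conversely, this divisibility implies that $Q$ has no proper nonzero left ideals, so that $Q$ is a division ring. By Theorem \ref{thm-ranks} the divisibility is equivalent to $\delta(\fg)=1$, which is condition (3). By Corollary \ref{cor-length}, $\delta(\fg)=1$ is also equivalent to condition (2).
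\end{proof}

\section{Computing $\delta(\fg)$}

\subsection{General properties}
For a subcone $Y$ write $H_Y(t)=h_Y(t)/(1-t)^{\dim Y}$. Then $h_Y\in\ZZ[t]$, and $h_Y(1)$ is the degree of $Y$.

\begin{proposition}\label{prop-delta}
\begin{enumerate}
\item If $X$ has a subcone of dimension $e$ and odd degree, then $\delta(\fg)\geq2^e$.
\item One has $\delta(\fg)\leq2^{\dim X}$. Equality holds if and only if some subcone of dimension $\dim X$ has odd degree.
\item The number $\delta(\fg)$ does not change under a field extension of odd degree.
\item If $\sum_j c_j\binom ij$ is the Hilbert polynomial of $Y$ in the variable $i$, then
\[
H_Y(-1)\equiv\sum_j\frac{(-1)^jc_j}{2^{j+1}}\pmod{\ZZ}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) follow from $h_Y(-1)\equiv h_Y(1)\pmod 2$. For (3), consider the group $\Gamma$ from the proof of Theorem \ref{thm-ranks}. Extension of scalars preserves Hilbert series, and restriction of scalars multiplies them by an odd number, so neither changes denominators. Part (4) follows from $\sum_i\binom ijt^i=t^j/(1-t)^{j+1}$.
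\end{proof}

By (1), a nonzero $k$-point of $X$ forces $\delta(\fg)\geq2$. So for algebraically closed $k$, Theorem \ref{thm-intro-domain} reduces to the criterion of Aubry and Lemaire. In the next two dimensions, part (4) gives the following criterion over an arbitrary field.

\begin{corollary}\label{cor-curves}
Assume that $Z=\Proj k[X]$ has dimension at most $1$. Then $U$ is a domain if and only if every closed point of $Z$ has even degree, and every integral curve $E\subseteq Z$ satisfies $\deg E\equiv2\chi(\mathcal O_E)\pmod4$.
\end{corollary}

\subsection{Example: real Heisenberg superalgebras}\label{ex-real}
Let $k=\mathbb R$, $\fg_{\ol 0}=\mathbb Rz$ with $z$ central, $\fg_{\ol 1}=\mathbb R^n$ and $[x,x]=2|x|^2z$. Then $X$ has no nonzero real points.

For $n=3$ the scheme $Z$ is a conic without real points. It has degree $2$ and $\chi(\mathcal O_Z)=1$, so $U$ is a domain, although $U\otimes\mathbb C$ has nonzero nilpotent elements. For $n=4$ the quadric $Z$ contains a pair of conjugate skew lines. This is an integral real curve with Hilbert polynomial $2i+2$, so $U$ is not a domain. Indeed, the product $T$ of an orthonormal basis satisfies $(T-z^2)(T+z^2)=0$.

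\subsection{Examples over $\mathbb C$}
By Proposition \ref{prop-delta}(1), a subspace $\fa\subseteq\fg_{\ol 1}$ with $[\fa,\fa]=0$ gives the bound $\delta(\fg)\geq\dim\Lambda(\fa)$. The literal analogue of the formula for group algebras would say that the best such bound is attained.

\subsubsection{Type I}
For $\fg=\mathfrak{gl}(p|q)$ there is such a subspace of dimension $pq=n/2$. The algebra $\Cl(\fg)$ is central simple of dimension $2^n$, so its length is at most $2^{n/2}$. Thus the Goldie rank is $2^{pq}$, in agreement with \cite{Mu}.

\subsubsection{The superalgebras $D(2,1;\alpha)$}
Here $\fg_{\ol 1}=\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$. The equations of $X$ span the complement of the Cartan component in $S^2(\fg_{\ol 1}^*)$, so $X$ is the cone over the Segre variety $(\PP^1)^3$. It has dimension $4$ and degree $6$, whence $\delta(\fg)\leq8$. On the other hand
\[
H_X(t)=\frac{1+4t+t^2}{(1-t)^4},\qquad H_X(-1)=-\frac18 .
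\]
Hence the Goldie rank is $8$. The linear subspaces of $X$ have dimension at most $2$ and give only the bound $4$.

Since $X$ contains a line, the class of the vertex in $K_0(\gmd k[X])$ is divisible by $1-t$. Therefore $\Gr_-(U)$ is the quotient of $K_0((\PP^1)^3)=\ZZ[a,b,c]/(a^2,b^2,c^2)$ by the relation $(1+a)(1+b)(1+c)=1$. This gives
\[
\Gr_-(U)\cong\ZZ[a,b]/(a^2,b^2,2ab)\cong\ZZ^3\oplus\ZZ/2 .
\]

\subsubsection{Prescribed cones}
Let $W\subseteq S^2(V^*)$ be any space of quadrics. Its zero scheme is the self-commuting cone of the quasitoral superalgebra with odd part $V$, even part $W^*$, and $[x,x]$ given by evaluation at $x$.

Take the quadrics containing the third Veronese embedding $Z$ of $\PP^{e-1}$, where $e\geq2$. They generate the ideal of $Z$, and $\operatorname{codim}Z>\dim Z$. So a general such quadric is smooth along $Z$ by a dimension count, and smooth elsewhere by Bertini's theorem. Hence $U$ is prime. Since $Z$ has odd degree $3^{e-1}$, the Goldie rank is $2^e$. But $Z$ contains no lines, so every odd abelian subalgebra has dimension at most $1$. Thus the Goldie rank cannot be bounded in terms of the dimensions of such subalgebras.

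Finally, for the pencil of quadrics through an elliptic quartic curve $E\subset\PP^3$ we obtain $\Gr_-(U)\cong\ZZ\oplus\Pic(E)/\ZZ[\mathcal O_E(1)]$. So the Grothendieck group of an enveloping superalgebra need not be finitely generated.

\end{document}
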